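\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\So}{\Sigma^{\circ}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Resonance and finite type for closed isothermic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isothermic torus in $S^3$ has a polynomial conserved quantity and is of finite type, unless the periods of its conservation laws satisfy a resonance of infinite order. The exception is genuine: we construct real analytic isothermic tori of infinite type whose curvature lines are all dense. In higher genus, we show that a closed real analytic isothermic surface without closed curvature lines has a conserved quantity which is meromorphic in the spectral parameter and, again barring resonance, one which is polynomial.
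\end{abstract}

\maketitle

\textbf{Keywords:} isothermic tori, finite type, conserved quantities, small divisors.

\medskip

\textbf{MSC:} 53A31, 53A05, 37K25.

\section*{Introduction}

A surface in $S^3$ is isothermic if its curvature lines are the coordinate lines of conformal charts. Such surfaces form an integrable system \cite{CGS}, governed by a pencil $\nabla^t=\D+t\eta$ of flat connections. Their local theory is classical. Much less is known about closed isothermic surfaces, although these are what one needs in global questions such as Bonnet's problem \cite{BHS1}.

The model for a global theory is the theorem of Pinkall--Sterling and Hitchin \cite{PS,Hit} that tori of constant mean curvature are of \emph{finite type}, so that they have an algebraic spectral curve. Similar results hold for harmonic and constrained Willmore tori \cite{BFPP,Boh}. In all these cases the equations are elliptic. For isothermic surfaces the curvature lines are real characteristics, and the literal analogue is false: tori of revolution, and the tori with planar curvature lines of \cite{BHS2}, depend on an arbitrary function. Isothermic tori do have a spectral curve \cite{Tai}, and isothermic surfaces of finite type are discussed in \cite{Bob}, but we know of no earlier general criterion for that curve to have finite genus.

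Burstall and Santos \cite{BS12} call an isothermic surface \emph{special} if it has a family of $\nabla^t$-parallel sections which is polynomial in $t$. Degree one corresponds to constant mean curvature in a space form. Prompted by a question of Hitchin, they proved in \cite{BS13} that every isothermic torus in $S^3$ has a parallel family which is a \emph{formal} series in $t^{-1}$. For harmonic tori, the corresponding formal statement is the first half of the proof of finite type. Our aim is to supply the second half for isothermic surfaces and to find out where it fails.

The obstruction turns out to be arithmetic. We prove that \emph{an isothermic torus is special, real analytic and of finite type unless it is resonant} in the sense of Definition~\ref{def:res}. In particular, write the torus as $\C/\Gamma$, with curvature line coordinates $z=u+iv$ and induced metric $e^{2\theta}|\D z|^2$, and let $\mu$ be the mean value of $\theta_u\theta_v$. Then it is of finite type as soon as
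\[
(a^2+b^2)\,|ab+\mu|\to\infty\quad\text{as $(a,b)\to\infty$ in the lattice dual to $\Gamma$}
\]
(Corollary~\ref{cor:tori}). For every $\Gamma$, this holds for almost every $\mu$. The tori with a free function mentioned above have closed curvature lines, and one might expect this to be the only source of infinite type. It is not: \emph{there are real analytic isothermic tori of infinite type on which every curvature line is dense} (Theorem~\ref{th:sharp}).

The method also works in higher genus, where the holonomy of $\nabla^t$ need not be abelian. \emph{On a closed real analytic isothermic surface without closed curvature lines, the formal conserved quantity is the asymptotic expansion of a meromorphic one} (Theorem~\ref{th:mero}). Thus the holonomy of every $\nabla^t$ fixes a vector, just as for surfaces of constant mean curvature. Once more, the surface is special unless it is resonant (Theorem~\ref{th:main}), and now resonance can be excluded by a condition on the quadratic differential alone (Corollary~\ref{cor:genus}). We do not know whether analyticity is needed here.

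Several ideas are borrowed. The role of resonant points in doubly periodic spectral theory is due to Krichever \cite{Kri}, and our conservation laws come from the usual formal diagonalisation \cite{DS}. The argument in higher genus adapts Liv\v{s}ic's lower bound on the growth of an indeterminate moment problem \cite{Liv}. The examples use period preserving deformations of spectral curves \cite{GS} and the opening of double points, familiar from tori of constant mean curvature \cite{EKT,CS,Ogi}.

\section{Preliminaries}

\subsection{Invariants of a conformal immersion}
We identify $S^3$ with the projective light cone of $\R^{4,1}$, extend the inner product bilinearly to $\C^5$ and set $(x\wedge y)w=(x,w)y-(y,w)x$. Throughout, $\Sigma$ is a closed connected Riemann surface and $\Lambda:\Sigma\to S^3$ is a smooth conformal immersion, viewed as a bundle of null lines.

Given a holomorphic coordinate $w$, let $\psi$ be the future-pointing lift of $\Lambda$ with $|\D\psi|^2=|\D w|^2$. Let $N$ be a unit normal to the central sphere congruence, which is globally defined. Let $\hat\psi\perp\D\psi,N$ be null with $(\hat\psi,\psi)=-1$. By \cite{BPP},
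\begin{equation}\label{eq:frame}
\begin{aligned}
\psi_{ww}&=-\tfrac c2\psi+\kappa N,&\psi_{w\bar w}&=-|\kappa|^2\psi+\half\hat\psi,\\
\hat\psi_w&=-2|\kappa|^2\psi_w-c\psi_{\bar w}+2\kappa_{\bar w}N,\quad&N_w&=2\kappa_{\bar w}\psi-2\kappa\psi_{\bar w},
\end{aligned}
\end{equation}
and the Gauss equation $c_{\bar w}=6\kappa\bar\kappa_w+2\bar\kappa\kappa_w$ holds. On passing to another coordinate $z$, the lift is multiplied by $|\D z/\D w|$, while $c$ becomes $c\,(\D w/\D z)^2$ plus the Schwarzian derivative of $w(z)$.

\subsection{Isothermic surfaces and conserved quantities}
The pair $(\Lambda,\eta)$ is \emph{isothermic} if $\eta$ is a non-zero closed $1$-form with values in $\Lambda\wedge\Lambda^\perp$. Then $\nabla^t=\D+t\eta$ is flat for all $t\in\C$, and there is a holomorphic quadratic differential $q=Q\,\D w^2$ with $\kappa\bar Q$ real and
\[
\eta=-\psi\wedge(Q\psi_{\bar w}\D w+\bar Q\psi_w\D\bar w);
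\]
see \cite{BS12,BS13}. Let $Z$ be the zero set of $q$, which is empty on a torus, and put $\So=\Sigma\setminus Z$. On $\So$ we have coordinates $z=u+iv$ with $q=\D z^2$, unique up to sign and translation. \emph{Unless a coordinate $w$ is named, all quantities refer to $z$.} Thus $\psi$, $c$ and the real functions $k=\kappa$ and $U=\im c$ are defined on all of $\So$. Mean values and the $L^2$ norm $\|\cdot\|$ are taken with respect to $\D u\,\D v$.

By \emph{curvature lines} we mean the leaves of the foliations $u=\mathrm{const}$ (vertical) and $v=\mathrm{const}$ (horizontal) of $\So$. The \emph{twist} of a closed curvature line is $\oint U\,|\D z|$. Since $\psi_{uv}=U\psi$, we have $U=\theta_u\theta_v-\theta_{uv}$, where $e^{2\theta}|\D z|^2$ is the metric induced from the round sphere.

\begin{definition}
A \emph{conserved quantity} is a non-zero family $p(t)$ of $\nabla^t$-parallel sections of $\Sigma\times\C^5$. The surface is \emph{special} if it has one which is polynomial in $t$. An isothermic torus is of \emph{finite type} if it has a polynomial family $\xi(t)$ of $\nabla^t$-parallel sections of $\Sigma\times\mathfrak{so}(5,\C)$ whose eigenvalues are distinct for generic $t$.
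\end{definition}

In the last case, the eigenlines of the holonomy are those of $\xi$, and so are parametrised by an algebraic curve.

For a section $p$ we write $\gamma=-(p,\psi)$ and $\delta=(p,N)$, with the same decorations as $p$. Given functions $\gamma,\delta$, put
\[
p[\gamma,\delta]=2(\gamma_{w\bar w}+|\kappa|^2\gamma)\psi-2\gamma_{\bar w}\psi_w-2\gamma_w\psi_{\bar w}+\gamma\hat\psi+\delta N.
\]
By \eqref{eq:frame}, the equation $\D p+\eta\hat p=0$ implies that $p=p[\gamma,\delta]$ and
\begin{equation}\label{eq:rec}
\begin{aligned}
\delta_w&=2\kappa\gamma_{\bar w}-2\kappa_{\bar w}\gamma,\qquad&Q\hat\gamma&=2\gamma_{ww}+c\gamma+2\kappa\delta,\\
\delta_{\bar w}&=2\bar\kappa\gamma_w-2\bar\kappa_w\gamma,&\bar Q\hat\gamma&=2\gamma_{\bar w\bar w}+\bar c\gamma+2\bar\kappa\delta.
\end{aligned}
\end{equation}
Conversely, on $\So$, \eqref{eq:rec} implies $\D p[\gamma,\delta]+\eta\,p[\hat\gamma,\hat\delta]=0$ for any $\hat\delta$. This is the computation in the proof of \cite[Proposition~2.3]{BS13}. In the coordinate $z$, the second order equations read
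\begin{align}
\gamma_{uv}&=U\gamma,\label{eq:M}\\
\hat\gamma&=\half(\gamma_{uu}-\gamma_{vv})+(\re c)\gamma+2k\delta.\label{eq:T}
\end{align}

\subsection{Conservation laws and resonance}\label{sec:laws}
Let $\hat\Sigma$ be a component of the double cover of $\So$ on which $\D z$ is single-valued. Put $t=-\lambda^2/2$ and consider the frame
\[
e_0=N,\quad e_{\pm1}=\tfrac1{\sqrt2}\bigl(\tfrac1\lambda\hat\psi-\tfrac\lambda2\psi\pm i\psi_u\bigr),\quad
e_{\pm2}=\tfrac1{\sqrt2}\bigl(\psi_v\pm(\tfrac1\lambda\hat\psi+\tfrac\lambda2\psi)\bigr)
\]
on $\hat\Sigma$. Its only non-zero inner products are $(e_j,e_{-j})=1$. By \eqref{eq:frame}, in this frame
\begin{equation}\label{eq:shear}
\nabla^t=\D+\lambda\operatorname{diag}(\alpha_j)+B,\qquad\alpha_0=0,\quad\alpha_{\pm1}=\pm i\,\D u,\quad\alpha_{\pm2}=\pm\D v,
\end{equation}
with $B$ polynomial in $\lambda^{-1}$. The $\alpha_j$ take distinct values on $\partial_u+\partial_v$, so that this component of $\nabla^t$ is diagonalised, order by order, by a unique formal gauge transformation $1+\sum_{n\geq1}G_n\lambda^{-n}$ with $G_n$ off-diagonal. By flatness the other component is then diagonal too, since its leading off-diagonal term would commute with a diagonal matrix with distinct entries. We obtain formal sections $E_j=e_j+O(\lambda^{-1})$ with
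\[
\nabla^tE_j=\vartheta_jE_j,\qquad\vartheta_j=\lambda\alpha_j+O(1),\qquad\D\vartheta_j=0.
\]
Both $\lambda\mapsto-\lambda$ and complex conjugation exchange the lines of $E_1$ and $E_{-1}$, while $\vartheta_1+\vartheta_{-1}=\D\log(E_1,E_{-1})$. Modulo exact forms, therefore, $\vartheta_{\pm1}=\pm i\omega$, where
\[
\omega=\lambda\,\D u+\omega_1\lambda^{-1}+\omega_2\lambda^{-3}+\cdots
\]
and the $\omega_n$ are real closed $1$-forms. To find $\omega_1$, substitute $\gamma=\exp(i\int\omega)$ and $\hat\gamma=t\gamma$ into \eqref{eq:rec}--\eqref{eq:T}, allowing $\omega$ to change by exact terms. We get $\delta/\gamma=2k+O(\lambda^{-1})$ and then
\begin{equation}\label{eq:om1}
\omega_1=(\re c+4k^2)\D u-U\,\D v.
\end{equation}
Replacing $\eta$ by $-\eta$ exchanges the two foliations and gives a second series, which begins $\lambda\,\D v+\lambda^{-1}\bigl((4k^2-\re c)\D v-U\D u\bigr)$.

\begin{definition}\label{def:res}
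$(\Lambda,\eta)$ is \emph{resonant} if, possibly after replacing $\eta$ by $-\eta$, there is a sequence of real numbers $\lambda\to\infty$ along which
\[
\operatorname{dist}\Bigl(\oint_\ell\bigl(\lambda\,\D u+\omega_1\lambda^{-1}+\dots+\omega_n\lambda^{1-2n}\bigr),\,2\pi\Z\Bigr)=O(\lambda^{-2n-1})
\]
for every loop $\ell$ in $\hat\Sigma$ and every $n\geq0$.
\end{definition}

\section{Meromorphic conserved quantities}\label{sec:mero}

In this section, either $\Sigma$ is a torus or $\Lambda$ is real analytic. We begin by normalising and estimating the series of Burstall and Santos.

\begin{lemma}\label{lem:formal}
There are smooth real sections $p_0=N,p_1,p_2,\dots$ on $\Sigma$ with $\D p_n+\eta p_{n+1}=0$ such that $\delta_n$ has mean zero for $n\geq1$. If $\Lambda$ is real analytic, then $\|\gamma_n\|\leq(Cn^2)^n$ for $n\geq1$.
\end{lemma}

\begin{proof}
By \cite[Theorem~2.7]{BS13}, there is a formal conserved quantity $\sum p_nt^{-n}$ on $\So$ with $p_0=N$. Suppose that $\Lambda$ is analytic and work in a coordinate $w$ with $Q$ a constant multiple of $w^m$, $m\geq0$. If $\gamma_n,\delta_n$ are analytic near $w=0$, then so is $A=2\gamma_{n,ww}+c\gamma_n+2\kappa\delta_n$. By \eqref{eq:rec}, $\bar QA=Q\bar A$, so that $w^m$ divides $A$ as a power series in $w,\bar w$. Hence $\gamma_{n+1}$ is analytic, and so are $\D\delta_{n+1}$ and $\delta_{n+1}$. In either case, then, the series is defined on $\Sigma$, and we divide it by the mean of $\sum\delta_nt^{-n}$.

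For the estimate, take finitely many such coordinates, so that the discs $|w|<\half$ cover $\Sigma$ and $c,\kappa,\bar\kappa$ extend holomorphically to the unit bidisc in $(w,\bar w)$. Then the $\gamma_n,\delta_n$ extend as well. Let $|\cdot|_r$ be the supremum over all the bidiscs of radius $r$, and let $\half\leq r-\epsilon<r\leq\frac34$. Since $\delta_n$ vanishes somewhere on $\Sigma$, Cauchy's estimates and \eqref{eq:rec} give $|\delta_n|_{r-\epsilon}\leq C\epsilon^{-1}|\gamma_n|_r$. By the maximum principle, division by $w^m$ costs at most a factor $2^m$, whence $|\gamma_{n+1}|_{r-\epsilon}\leq C\epsilon^{-2}|\gamma_n|_r$. Now iterate with $\epsilon=1/(4n)$.
\end{proof}

In particular, $\kappa=Q\gamma_1/2$ in any coordinate, so that $\kappa/Q$ is smooth and $k$ is bounded.

Let $\cK$ be the space of smooth complex sections $p$ on $\Sigma$ for which $\delta$ has mean zero and $\D p+\eta\hat p=0$ for some smooth $\hat p$.

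\begin{lemma}\label{lem:est}
There are constants $C_0,C$ and a compact set $K\subset\So$ such that, for all $p\in\cK$,
\begin{enumerate}
\item $\|\delta\|\leq C\|\gamma\|$;
\item $|\im\int\hat\gamma\bar\gamma\,\D u\,\D v|\leq C_0\|\gamma\|^2$;
\item $\|\gamma\|\leq C\|\gamma\|_{L^2(K)}$;
\item $\|\D\gamma\|^2_{L^2(K')}\leq C_{K'}\|\gamma\|(\|\gamma\|+\|\hat\gamma\|)$ for each compact $K'\subset\So$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\gamma^w=|Q|^{-1/2}\gamma$ be the function belonging to a coordinate $w$. The $L^2$ norm of $Q\gamma^w$ in that coordinate is at most $\|\gamma\|$. We have $\delta_w=2(\kappa\gamma^w)_{\bar w}-4\kappa_{\bar w}\gamma^w$ and $|\kappa|+|\kappa_{\bar w}|\leq C|Q|$, and similarly for $\delta_{\bar w}$. Thus $\D\delta$ is bounded by $C\|\gamma\|$ in $H^{-1}(\Sigma)$, so that $\delta$, modulo constants, is so bounded in $L^2$ of a smooth metric. Such a metric dominates $|q|$.

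(2) Multiply \eqref{eq:T} by $\bar\gamma$ and integrate by parts outside the discs $|w|<\epsilon$ about the points of $Z$. At a zero of order $m$, $\gamma$ is $|w|^{m/2}$ times a smooth function, so the boundary term is $O(\epsilon^m)$. The only other term which need not be real is $\int2k\delta\bar\gamma$, and we apply (1).

(3) A neighbourhood of a zero of order $m$ is a finite union of squares which, up to the signs of $u,v$, have the form $0\leq u,v\leq2r$. Here $w=z^\beta$ is a coordinate at the zero, where $\beta=2/(m+2)$, so that $c=(1-\beta^2)/(2z^2)+O(|z|^{2\beta-2})$. For small $r$, we therefore have
\[
|uvU|\leq(1-\beta^2)\frac{u^2v^2}{|z|^4}+O(|z|^{2\beta})\leq\frac\rho4,\qquad\text{with }\rho<1.
\]
For $a,b\in[r,2r]$, \eqref{eq:M} gives
\[
\gamma(u,v)=\gamma(u,b)+\gamma(a,v)-\gamma(a,b)\pm\int_u^a\!\!\int_v^bU\gamma
\]
on $(0,a)\times(0,b)$. By Hardy's inequality, $f\mapsto\int_u^\infty f(s)\,\D s/s$ has norm $2$ on $L^2(0,\infty)$. So, in $L^2$ of this rectangle, the last term has at most $\rho$ times the norm of $\gamma$ and can be absorbed. On squaring and averaging over $a,b$, we bound the norm of $\gamma$ on $(0,r)^2$ by a multiple of its norm on $(0,2r)^2\setminus(0,r)^2$.

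(4) Apply (1), the interior $H^2$ estimate for the elliptic equation $2\gamma_{zz}=\hat\gamma-c\gamma-2k\delta$, and interpolation.
\end{proof}

By (1), an element of $\cK$ is determined by its $\gamma$, and so we may write $\hat\gamma=T\gamma$. On a rectangle, a solution of \eqref{eq:M} is roughly a sum of two functions of one variable, and so one expects the $n$-th singular value of the second order operator $T$ to be of size $n^2$. We now show that, unless there are untwisted closed curvature lines, it is larger.

\begin{lemma}\label{lem:sparse}
Suppose that no closed curvature line has zero twist. For each $\epsilon>0$ and all large $n$, there is a subspace of $\cK$ of codimension at most $n$ on which $\|\gamma\|\leq\epsilon n^{-2}\|T\gamma\|$.
\end{lemma}

\begin{proof}
A vertical leaf which is not closed is either one of finitely many leaves joining points of $Z$, or is dense in one of finitely many open sets \cite[\S11]{Str}. Hence there are finitely many compact horizontal segments in $\So$, as short as we please, whose interiors meet every such leaf. Choose vertical segments in the same way for the horizontal leaves, and let the total length of all segments be at most $\epsilon$. Thicken each segment to a fixed rectangle in $\So$. For large $n$, cut the segments into at most $n$ intervals of length at most $2\epsilon/n$, and the rectangles into corresponding strips. Let $\cK_n\subset\cK$ be the subspace on which $\gamma$ has mean zero on every strip and is orthogonal to the first $n$ members of an orthonormal basis of $L^2$. Its codimension is at most $2n$.

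Take any $\gamma^n$ from $\cK_n$ with $\|\gamma^n\|=1$, so that $\gamma^n\to0$ weakly. It is enough to prove
\begin{equation}\label{eq:goal}
1\leq C\epsilon^2n^{-2}(1+\|T\gamma^n\|)+o(1)
\end{equation}
with $C$ independent of $\epsilon$.

Let $I\times I'$ be a compact rectangle immersed in $\So$ with sides along the foliations. Let $f_n(u)$ and $g_n(v)$ be the averages of $\gamma^n$ over $I'$ and $I$ respectively. Up to a constant which tends to zero, $\gamma^n-f_n-g_n$ is the image of $\gamma^n_{uv}=U\gamma^n$ under a fixed compact integral operator. Hence
\begin{equation}\label{eq:split}
\gamma^n=f_n(u)+g_n(v)+o(1)\quad\text{in }L^2(I\times I').
\end{equation}
Since $g_n\to0$ weakly, it follows that shrinking $I'$ changes $f_n$ only by $o(1)$ in $L^2(I)$. In other words, $f_n$ is preserved, up to $o(1)$, as the rectangle slides along vertical leaves.

Let $x\in\So$, let $R$ be a square whose double $2R$ lies close enough to $x$, and form $f_n,g_n$ on $2R$. If the vertical leaf through $x$ is not closed, we slide $2R$ to one of our horizontal segments. We see that the orthogonal projection of $f_n$ onto the functions which are constant on the small intervals is $o(1)$. Poincar\'e's inequality on these intervals then gives
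\begin{equation}\label{eq:poinc}
\|f_n\|_{L^2(R)}\leq2\epsilon n^{-1}\|\gamma^n_u\|_{L^2(2R)}+o(1).
\end{equation}
If the leaf is closed, then so are its neighbours, and they have the same twist $\tau\neq0$ because $\omega_1$ is closed. Integration of \eqref{eq:M} along them gives $\oint U\gamma^n\,\D v=0$. By \eqref{eq:split} and the weak convergence of $g_n$, this means that $\tau f_n=o(1)$, and \eqref{eq:poinc} holds again. The same arguments apply to $g_n$, so that
\[
\|\gamma^n\|_{L^2(R)}\leq4\epsilon n^{-1}\|\D\gamma^n\|_{L^2(2R)}+o(1).
\]
Cover $K$ by finitely many such squares, of equal size, whose doubles lie in a fixed compact neighbourhood $K'\subset\So$ of $K$ and have overlap bounded by an absolute constant. Then \eqref{eq:goal} follows from Lemma~\ref{lem:est}(3),(4).
\end{proof}

The growth $n^{2n}$ in Lemma~\ref{lem:formal} is borderline for singular values of size $n^2$. The small gain in Lemma~\ref{lem:sparse} is therefore enough to produce true parallel sections.

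\begin{proposition}\label{prop:exist}
Let $\Lambda$ be real analytic, with no closed curvature line of zero twist. If $|\im t_0|>C_0$, then $\nabla^{t_0}$ has a non-zero parallel section on $\Sigma$.
\end{proposition}

\begin{proof}
Let $W$ be the complex span of $\gamma_1,\gamma_2,\dots$, on which $T\gamma_n=\gamma_{n+1}$. By Lemma~\ref{lem:est}(2),
\begin{equation}\label{eq:below}
\|g\|+\|Tg\|\leq C\|(T-t_0)g\|,\qquad g\in W.
\end{equation}
We claim that $\gamma_1$ lies in the closure of $(T-t_0)W$. This is clear if $W$ is finite-dimensional. Otherwise, identify $W$ with $\C[t]$ by $\gamma_{n+1}\mapsto t^n$, so that $T$ is multiplication by $t$ and $(T-t_0)W$ is the kernel of evaluation at $t_0$. If the claim fails, this evaluation extends to a bounded functional $e$ on the completion $H$ of $W$. Define
\[
Rf=\frac{f-f(t_0)}{t-t_0}.
\]
By \eqref{eq:below}, $\|Rf\|+\|TRf\|\leq C\|f\|$. Thus $R$ extends to $H$ and, by Lemma~\ref{lem:sparse} and the minimax principle, its singular values satisfy $s_n=o(n^{-2})$. So $\Delta(\zeta)=\det(1-\zeta R)$ is an entire function with $\Delta(0)=1$. By \cite[Theorem~V.5.1]{GK}, wherever $\Delta(\zeta)\neq0$,
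\[
|\Delta(\zeta)|\,\|(1-\zeta R)^{-1}\|\leq\prod_n(1+|\zeta|s_n)=\exp o(|\zeta|^{1/2}).
\]
For a polynomial $f$, Taylor's formula reads $f(t_0+\zeta)=e\bigl((1-\zeta R)^{-1}f\bigr)$. Taking $f=t^n$ and using Lemma~\ref{lem:formal}, we obtain
\[
|\Delta(\zeta)|\leq\Bigl(\frac{Cn^2}{|t_0+\zeta|}\Bigr)^n\exp o(|\zeta|^{1/2}),
\]
uniformly in $n\geq1$. With $n$ the integer part of a small multiple of $|\zeta|^{1/2}$, this shows that $\Delta(\zeta)\to0$ as $\zeta\to\infty$. This contradicts Liouville's theorem and proves the claim.

Now choose $g_j\in W$ with $(t_0-T)g_j\to\gamma_1=2k$. By \eqref{eq:below} and Lemma~\ref{lem:est}(1), the $g_j$ and the corresponding functions $\delta$ converge in $L^2$, say to $\gamma$ and $\delta$. The pair $(\gamma,1+\delta)$ is a weak solution of \eqref{eq:rec} on $\So$ with $\hat\gamma=t_0\gamma$, and it is smooth by elliptic regularity. Thus $p[\gamma,1+\delta]$ is parallel on $\So$, and it is non-zero because $\delta$ has mean zero. It extends over $Z$ since $\nabla^{t_0}$ is smooth and flat on $\Sigma$.
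\end{proof}

\begin{theorem}\label{th:mero}
Let $(\Lambda,\eta)$ be a closed isothermic surface in $S^3$. Suppose either that $\Sigma$ is a torus, or that $\Lambda$ is real analytic and no closed curvature line has zero twist. Then:
\begin{enumerate}
\item for every $t\in\C$, $\nabla^t$ has a non-zero parallel section;
\item there is a unique conserved quantity $p(t)$, meromorphic on $\C$, for which $(p(t),N)$ has mean $1$, and its poles lie in the strip $|\im t|\leq C_0$;
\item as $t\to\infty$ with $|\im t|\geq C_0+1$, $p(t)\sim\sum p_nt^{-n}$, locally uniformly on $\So$;
\item $(\Lambda,\eta)$ is special if and only if $p(t)$ has only finitely many poles.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $x\in\So$ and let $M_j(t)$ be the holonomies of $\nabla^t$ along generators of $\pi_1(\Sigma,x)$. They are entire functions of exponential type. Statement (1) is the vanishing of certain minors formed from the $M_j-1$, so it suffices to prove it on an open set of $t$. In the analytic case, this is Proposition~\ref{prop:exist}. On a torus, for small $t$, the $\log M_j$ are commuting elements of $\mathfrak{so}(5,\C)$. Their non-zero weights occur in opposite pairs, so zero is a weight and they have a common kernel.

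If a parallel section has value $\sigma$ at $x$, then the mean of its $\delta$ is $L(t)\sigma$, where the functional $L(t)$ is found by integrating parallel transport over a fundamental polygon and is again entire of exponential type. If this mean vanishes, the section lies in $\cK$ with $T\gamma=t\gamma$, so it is zero when $|\im t|>C_0$, by Lemma~\ref{lem:est}(2). For such $t$, the system
\[
(M_j(t)-1)\sigma=0,\qquad L(t)\sigma=1
\]
thus has a unique solution. By Cramer's rule, this solution is a quotient of entire functions of exponential type, and (2) follows.

The remainder $p(t)-\sum_{n\leq m}p_nt^{-n}$ lies in $\cK$ and its $\gamma$ satisfies $(t-T)\gamma=t^{-m}\gamma_{m+1}$. For $|\im t|\geq C_0+1$, Lemma~\ref{lem:est} gives $\|\gamma\|+\|\delta\|=O(t^{-m})$. Two applications of the interior estimates for \eqref{eq:rec} bound $\gamma$ and $\delta$ locally in $H^4$, at the cost of a factor $|t|^2$. Since $m$ is arbitrary, we have (3).

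Suppose that $p(t)$ has finitely many poles and clear them with a polynomial factor. At each point of $\So$, the result is an entire function of finite order which, outside a strip, is bounded by a fixed power of $|t|$. By the Phragm\'en--Lindel\"of principle it is a polynomial, of bounded degree, so that the surface is special. Conversely, a polynomial conserved quantity divided by the mean of its $\delta$ is rational and equals $p(t)$.
\end{proof}

\section{Special isothermic surfaces and finite type}\label{sec:finite}

It remains to see where the poles can be.

\begin{theorem}\label{th:main}
Let $(\Lambda,\eta)$ be an isothermic torus in $S^3$, or a closed real analytic isothermic surface in $S^3$ with no closed curvature line of zero twist. If $(\Lambda,\eta)$ is not resonant, then it is special.
\end{theorem}

\begin{proof}
Suppose that it is not special. Then $p(t)$ has a sequence of poles $t\to\infty$ with $|\im t|\leq C_0$. The leading Laurent coefficient at such a pole is a $\nabla^t$-parallel section $p\in\cK$, which we scale so that $\|\gamma\|=1$. After passing to a subsequence and perhaps changing the sign of $\eta$, we have $t=-\lambda^2/2$ with $\re\lambda\to+\infty$ and $\im\lambda\to0$. The estimates below hold along this sequence, uniformly on compact subsets of $\hat\Sigma$.

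Interior estimates give $p=O(\lambda^4)$ as before. Fix $n\geq6$, truncate the series $E_j,\vartheta_j$ of Section~\ref{sec:laws} after the terms in $\lambda^{-n}$, and put $y_j=(p,E_j)$. The vector $y=(y_j)$ is comparable in size with the coordinates of $p$ in the frame $(e_j)$, so that $y=O(\lambda^5)$. Moreover,
\begin{equation}\label{eq:y}
\D y_j=\vartheta_jy_j+O(\lambda^{5-n}).
\end{equation}
Since $\vartheta_{\pm2}=\pm\lambda\,\D v+O(1)$, integration along a short vertical segment, in the direction of decay, gives $y_{\pm2}=O(\lambda^{5-n})$.

Fix $x\in\hat\Sigma$. We claim that eventually $|y_1(x)|+|y_{-1}(x)|\geq1$. Otherwise, since $\re\vartheta_{\pm1}$ is bounded, \eqref{eq:y} gives $y_{\pm1}=O(1)$ along a subsequence. As $y_0=\delta+O(|y|/|\lambda|)$, we get $|y|\leq C(1+|\delta|)$. But the coordinates of $\psi$ in the frame $(e_j)$ are $O(\lambda^{-1})$, so that $|\gamma|\leq C(1+|\delta|)/|\lambda|$ on $K$. This contradicts Lemma~\ref{lem:est}(1),(3).

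Now integrate \eqref{eq:y}, with $j=\pm1$, around a loop $\ell$ based at $x$. By the claim, the truncated series satisfies
\[
\operatorname{dist}\Bigl(\oint_\ell\omega(\lambda),2\pi\Z\Bigr)=O(\lambda^{5-n}).
\]
There is a loop with $\oint_\ell\D u\neq0$, for otherwise $u$ would be a non-constant harmonic function on the compactification of $\hat\Sigma$. Taking imaginary parts for this loop, we find that $\im\lambda=O(\lambda^{5-n})$. Since $n$ is arbitrary, we may replace $\lambda$ by $\re\lambda$ and conclude that $(\Lambda,\eta)$ is resonant.
\end{proof}

The next two propositions describe what the conclusion entails.

\begin{proposition}\label{prop:analytic}
A special isothermic surface is real analytic.
\end{proposition}

\begin{proof}
The top coefficient of a polynomial conserved quantity is a constant multiple of $N$ \cite[Proposition~2.2]{BS12}, so we may take one of the form $\sum_{n=0}^dp_nt^{d-n}$ with real $p_n$ and $p_0=N$. In a coordinate $w$, we have $\kappa=Q\gamma_1/2$ and $\gamma_{d+1}=0$. The first line of \eqref{eq:rec} and the Gauss equation then form an analytic system for $\gamma_1,\dots,\gamma_d,\delta_1,\dots,\delta_d$ and $c$. Give the $\gamma_n$ weight $2$ and the other unknowns weight $1$. The principal part is then diagonal, with entries $\partial_w^2$, $\partial_w$ and $\partial_{\bar w}$. Smooth solutions of such an elliptic system are analytic \cite{Mor}, and so is $\psi$, by \eqref{eq:frame}.
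\end{proof}

\begin{proposition}\label{prop:finite}
An isothermic torus is special if and only if it is of finite type. In this case, for large $|\lambda|$, $\nabla^t$ is a sum of five parallel line bundles $L_j$, holomorphic in $\lambda$, with holonomy $\exp(-\lambda\oint\alpha_j+O(1))$.
\end{proposition}

\begin{proof}
For a torus of finite type, $*(\xi\wedge\xi)$ is a polynomial conserved quantity.

Conversely, a polynomial conserved quantity spans a parallel line bundle $L_0$ which, in the frame $(e_j)$, is holomorphic at $\lambda=\infty$ with limit $\langle e_0\rangle$. After an orthogonal change of frame $1+O(\lambda^{-1})$, the connection on $L_0^\perp$ has the form \eqref{eq:shear} with $j\neq0$. On the parallel summands $\bigwedge^2_\pm L_0^\perp$, the leading term is diagonal, with entries $0,\pm i\lambda\,\D z$ on one and $0,\pm i\lambda\,\D\bar z$ on the other.

Consider one of the four lines $\langle e_{\pm1}\wedge e_{\pm2}\rangle$. Whatever the argument of $\lambda$, along one of two fixed generators of the lattice, or its reverse, parallel transport expands this line faster than the other two coordinate lines of its summand, with a gap in rates comparable to $|\lambda|$. So, for large $|\lambda|$, the holonomy along that generator contracts a fixed cone about the line. It has exactly one eigenline in the cone, and this is simple and within $O(\lambda^{-1})$ of the axis. As the holonomy group is abelian, the eigenline defines a parallel line bundle, which is independent of the generator used. It is therefore holomorphic near $\lambda=\infty$. The eigenvalue is not $\pm1$, so the line is null and represents a null $2$-plane. The pairwise intersections of these four planes give parallel lines $L_{\pm1},L_{\pm2}$ tending to $\langle e_{\pm1}\rangle,\langle e_{\pm2}\rangle$, with the stated holonomy and with $L_j(-\lambda)=L_{-j}(\lambda)$.

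For $j=1,2$, let $\xi_j$ act as $\pm\lambda$ on $L_{\pm j}$ and as zero on the other lines. These are skew, parallel and meromorphic in $t$ at $\infty$. For generic large $t$, the five holonomy characters are distinct, so that $\xi_1,\xi_2$ span the centraliser of the holonomy in $\mathfrak{so}(5,\C)$. The generic centraliser defines a holomorphic map from $\C$ to a Grassmannian, and we have just extended it over $\infty$. It is therefore rational and has a polynomial section with generically distinct eigenvalues. The parallel extension of this section over $\Sigma$ is entire in $t$. Near $\infty$, it is a combination of $\xi_1,\xi_2$ with meromorphic coefficients, and so it is polynomial.
\end{proof}

The first terms of $\omega$ already give explicit criteria.

\begin{corollary}\label{cor:tori}
A non-resonant isothermic torus in $S^3$ is special, real analytic and of finite type.

Let $\Sigma=\C/\Gamma$ with $q=\D z^2$, let $\mu$ be the mean of $\theta_u\theta_v$, and let $\Gamma^*$ be the lattice of $(a,b)\in\R^2$ for which $a\,\D u+b\,\D v$ has periods in $2\pi\Z$. The torus is non-resonant whenever
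\begin{equation}\label{eq:dioph}
(a^2+b^2)\,|ab+\mu|\to\infty\quad\text{as $(a,b)\to\infty$ in $\Gamma^*$}.
\end{equation}
For each $\Gamma$, \eqref{eq:dioph} holds for almost every $\mu\in\R$. If all curvature lines are closed, it holds for every $\mu\neq0$.
\end{corollary}

\begin{proof}
The first statement combines the last three results. The mean of $U$ is $\mu$. So, by \eqref{eq:om1}, resonance gives points of $\Gamma^*$ with $a=\lambda+O(\lambda^{-1})$ and $b=-\mu/\lambda+O(\lambda^{-3})$, or the same with $a,b$ exchanged. These violate \eqref{eq:dioph}.

Let $\mu$ range over a bounded interval and fix $C$. The points of $\Gamma^*$ with norm in $[R,2R]$ and $|ab|$ bounded lie near the axes, and so there are $O(R)$ of them. Each satisfies $(a^2+b^2)|ab+\mu|\leq C$ only for $\mu$ in an interval of length $O(R^{-2})$. Now sum over $R=2^j$ and apply the Borel--Cantelli lemma. Finally, if all curvature lines are closed, then $a$ and $b$ range over discrete subgroups of $\R$. So $ab$ ranges over a discrete set and takes each non-zero value only finitely often.
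\end{proof}

Resonance does not imply infinite type: all tori of revolution are resonant, including those of constant mean curvature.

\begin{corollary}\label{cor:genus}
Let $\Sigma$ have genus $g\geq2$ and let $q$ have no closed horizontal or vertical leaf. Suppose that each of $\re\sqrt q$ and $\im\sqrt q$ has three periods on $\hat\Sigma$, forming a vector $a\in\R^3$ with
\begin{equation}\label{eq:dioph2}
\lambda\operatorname{dist}(\lambda a,\Z^3)\to\infty\quad\text{as }\lambda\to\infty.
\end{equation}
Then an isothermic immersion of $\Sigma$ with quadratic differential $q$ is special if and only if it is real analytic.
\end{corollary}

\begin{proof}
Condition \eqref{eq:dioph2} rules out resonance with $n=0$. Apply Theorem~\ref{th:main} and Proposition~\ref{prop:analytic}.
\end{proof}

If \eqref{eq:dioph2} fails and $a_1\neq0$, then $a_2/a_1$ and $a_3/a_1$ have simultaneous rational approximations with denominator $m$ and error $O(m^{-2})$, for infinitely many $m$. So \eqref{eq:dioph2} holds for almost every $a$ and, by Schmidt's theorem \cite{Sch}, whenever the three periods are algebraic and linearly independent over $\mathbb{Q}$.

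\section{Tori of infinite type with dense curvature lines}

We finish by showing that small divisors really do obstruct finite type.

\begin{theorem}\label{th:sharp}
There are real analytic isothermic tori in $S^3$ on which every curvature line is dense and which are neither special nor of finite type. They may be taken arbitrarily close to a finite cover of Lawson's minimal torus $\tau_{3,1}$.
\end{theorem}

We shall find a class of tori of finite type which lie in one-parameter families. Along these, the slopes of the curvature lines vary, and so exact resonances occur densely. At each we can raise the spectral genus without leaving the class.

\subsection{Spectral data}
Let $a(\nu)$ be a monic real polynomial of degree $2g\geq2$ with simple roots and $a(0)>0$. Let $X$ be the compact curve $y^2=\nu a(\nu)$, with hyperelliptic involution $\sigma$ and real structure $P\mapsto\bar P$. \emph{Odd} will mean odd under $\sigma$. Given real $s_1>0>s_2$ and real polynomials $b_1,b_2$ of degree at most $g+1$, put
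\[
t=-\frac{(\nu-s_1)(\nu-s_2)}{2\nu},\qquad\D\Phi_j=\frac{b_j(\nu)\,\D\nu}{\nu y},
\]
where the multi-valued function $\Phi_j$ is odd near $\nu=\infty$. The map $t:X\to\PP^1$ has degree $4$, and its poles are the points $\nu=0,\infty$. Its finite branch values are the values at the roots of $a$ and the two critical values of $\nu\mapsto t$.

\begin{definition}
$(a,b_1,b_2,s_1,s_2)$ is a \emph{spectral datum} of genus $g$ if
\begin{enumerate}
\item the periods of $\D\Phi_j$ lie in $4\pi\Z$, and $\Phi_j\in2\pi\Z$ where $t=0$;
\item $b_1,b_2$, viewed as forms of degree $g+1$, have no common zero on $\PP^1$, and the values of $[b_1:b_2]$ at $\nu=0,\infty$, called the \emph{slopes}, are distinct;
\item the $2g+2$ finite branch values of $t$ are distinct and non-zero.
\end{enumerate}
\end{definition}

By (1), $\Phi_j$ is odd modulo $2\pi\Z$ near each fixed point of $\sigma$.

\begin{lemma}\label{lem:whitham}
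Every spectral datum lies on a real analytic curve of spectral data of the same genus, on which each slope is a local coordinate.
\end{lemma}

\begin{proof}
Fix $s_1$ and let the other $4g+5$ parameters vary, through complex values for the moment. We impose the $4g+4$ conditions that the periods and the values $\Phi_j(s_i)$ be constant. Consider a solution of the linearised conditions. The variation $\dot\Phi_j$ at fixed $\nu$ is single-valued and odd, with at most simple poles at the fixed points of $\sigma$. Thus $\dot\Phi_j=c_j/y$ with $\deg c_j\leq g+1$. If $\nu_0$ is a root of $a$ or one of the $s_i$, then $\Phi_j(\nu_0)$ is constant, and so
\begin{equation}\label{eq:cj}
c_j(\nu_0)=-\dot\nu_0\,b_j(\nu_0)/\nu_0.
\end{equation}
It follows that
\begin{equation}\label{eq:wronsk}
c_1b_2-c_2b_1=\varkappa\,a(\nu)(\nu-s_1)(\nu-s_2)
\end{equation}
for a constant $\varkappa$. If $\varkappa=0$, then $(c_1,c_2)$ is a constant multiple of $(b_1,b_2)$, by (2). This multiple vanishes by \eqref{eq:cj} at $s_1$, and then the whole variation vanishes. So the linearised conditions have a one-dimensional kernel, on which $\varkappa\neq0$, and the solutions form a smooth curve. By \eqref{eq:wronsk} at $\nu=0$ and $\nu=\infty$, each slope has non-zero derivative. The curve is invariant under conjugation, and its real points near the given one are spectral data.
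\end{proof}

\begin{lemma}\label{lem:open}
The curve of Lemma~\ref{lem:whitham} contains data $(a,b_j,s_i)$, arbitrarily close to the given one, with the following property. For some large real $\nu_*$ and all small $\epsilon>0$, there is a spectral datum of genus $g+1$ with polynomial
\[
a^\epsilon(\nu)\,r^2,\qquad r^2=(\nu-\nu_*^\epsilon)^2+\epsilon^2,
\]
such that $(a^\epsilon,\nu^\epsilon_*,b_j^\epsilon,s_i^\epsilon)\to(a,\nu_*,(\nu-\nu_*)b_j,s_i)$ as $\epsilon\to0$. Here $t_*=t(\nu_*)$ is neither zero nor a branch value for $X$.
\end{lemma}

\begin{proof}
Let $\beta_j$ be the coefficient of $\nu^{g+1}$ in $b_j$, and suppose that $\beta_1\neq0$, say. Take a compact arc of the curve, near the given datum, on which the non-zero polynomial $b_1b_2'-b_2b_1'$ has constant degree, so that its roots are bounded. For large real $\nu$ and $y>0$, $\Phi_j$ is real and equals $(2\beta_j+O(\nu^{-1}))\sqrt\nu$. For a large integer $m_1$ with the sign of $\beta_1$, solve $\Phi_1(\nu_*)=2\pi m_1$ along the arc. Since $\beta_2/\beta_1$ is not constant, $\Phi_2(\nu_*)$ varies by more than $2\pi$. So, at some point of the arc, $\Phi_2(\nu_*)=2\pi m_2$ with $m_2\in\Z$. We fix this datum.

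Let $D$ be a small disc about $\nu_*$. Outside $D$, $r$ has a branch close to $\nu-\nu_*$. On the $4g+8$ unknowns $(a^\epsilon,\nu_*^\epsilon,b^\epsilon_1,b^\epsilon_2,s^\epsilon_2)$ we impose the earlier $4g+4$ conditions, along cycles and paths which avoid $D$, together with
\[
\oint_{\partial D}\D\Phi_j=0,\qquad\oint_{\partial D}(\Phi_j-2\pi m_j)\frac{\D\nu}r=0.
\]
The new conditions are analytic in the unknowns and in $\epsilon^2$. They say that $\Phi_j=2\pi m_j+rG_j$ with $G_j$ holomorphic on $D$. At $\epsilon=0$, they are equivalent, also to first order, to $b_j^\epsilon=(\nu-\nu_*)b_j$ and $\Phi_j(\nu_*)=2\pi m_j$. A solution of the linearised system therefore satisfies \eqref{eq:cj} at $\nu_*$ as well. Then $\varkappa=0$ in \eqref{eq:wronsk} and the solution is trivial. The implicit function theorem now gives a unique solution for small $\epsilon$, which is real by uniqueness.

For $\epsilon>0$, the two new periods of $\D\Phi_j$ are $0$ and $4\pi m_j$, so that (1) holds. Condition (3) is clear, as is (2) away from $\nu_*$. On $D$, $b_j^\epsilon$ is a common non-zero multiple of $r^2G_j'+(\nu-\nu_*^\epsilon)G_j$. At $\epsilon=0$ and $\nu=\nu_*$, we have $G_1G_2'-G_2G_1'=\half(\Phi_1'\Phi_2''-\Phi_2'\Phi_1'')\neq0$. Hence a common zero near $\nu_*$ would satisfy $r^2=\nu-\nu^\epsilon_*=0$, which is impossible.
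\end{proof}

\subsection{Tori from spectral data}
Let $(\Lambda,\eta)$ be isothermic on $\R^2/\Z^2$, with the induced conformal structure. Let $F(x,t)$ be parallel transport from $0$ to $x\in\R^2$, so that $\D F=-t\eta F$.

Given a spectral datum, consider decompositions into lines
\[
\C^5=\ell_0(t)\oplus\bigoplus_{t(P)=t}\ell_P,
\]
holomorphic off the branch values of $t$, in which $\ell_P$ is orthogonal to every summand except $\ell_{\sigma P}$, and $\overline{\ell_P}=\ell_{\sigma\bar P}$. For an odd function $\varphi$, let $[\varphi](t)\in\mathfrak{so}(5,\C)$ act as $i\varphi(P)$ on $\ell_P$ and as zero on $\ell_0$.

\begin{definition}
$(\Lambda,\eta)$ \emph{realises} the datum if there is such a decomposition for which
\begin{enumerate}
\item[(a)] $[\varphi]$ is holomorphic on an open set $V\subset\PP^1$ whenever $\varphi$ is odd and holomorphic on $t^{-1}(V)$;
\item[(b)] near $t=\infty$, $F=\Pi\exp(x_1[\Phi_1]+x_2[\Phi_2])$, where $\Pi(x,t)$ is $\Z^2$-periodic in $x$ and holomorphic at $t=\infty$. Here $\Phi_j$ denotes the odd primitive of $\D\Phi_j$ near each of $\nu=0,\infty$.
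\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:type}
If $(\Lambda,\eta)$ realises a datum of genus $g$, then it is special, but has no polynomial conserved quantity of degree less than $g$. The slopes of the datum are the period ratios of $\D u$ and $\D v$.
\end{lemma}

\begin{proof}
The field $\xi=F[y]F^{-1}$ is parallel and entire in $t$, and it equals $\Pi[y]\Pi^{-1}$ near $\infty$. So it is periodic and polynomial. The squared length of the conserved quantity $*(\xi\wedge\xi)$ is a constant multiple of $a(\nu)a(\nu')$, where $\nu,\nu'$ are the two preimages of $t$, and this has $2g$ simple zeros in $t$. By Theorem~\ref{th:mero}(2), every polynomial conserved quantity is a rational multiple of this one, and so its squared length has at least $2g$ zeros. For the last statement, compare the holonomy eigenvalues $e^{i\Phi_j}$ with those in Proposition~\ref{prop:finite}.
\end{proof}

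\begin{lemma}\label{lem:deform}
Let $(\Lambda,\eta)$ realise a datum, and let $\eta$ extend holomorphically to a neighbourhood of the tube $|\im x|\leq\rho$ in $\C^2$. Deform the datum as in Lemma~\ref{lem:whitham} or Lemma~\ref{lem:open}. If the deformation is small, the new datum is realised by a torus $(\Lambda',\eta')$ with the same extension property. As the deformation tends to zero, $\eta'\to\eta$ uniformly on the tube.
\end{lemma}

\begin{proof}
We first construct a decomposition for the new curve $X'$. Choose small disjoint discs $B_k$, placed symmetrically under conjugation and avoiding $0$, about the finite branch values and, in the case of Lemma~\ref{lem:open}, about $t_*$. Let $\Omega\subset\PP^1$ be the complement of smaller concentric closed discs. Over $\Omega$, the covers $X'$ and $X$ are identified by continuity, and we transfer the lines $\ell$ to $X'$. Over a disc about a branch value we do the same, after the small translation of $t$ which matches the branch values.

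Over the disc about $t_*$, we keep the two lines belonging to the preimage $s_1s_2/\nu_*$. There $y$ is imaginary for real $t$, so these lines are real and their orthogonal complement is positive definite. Choose a holomorphic orthonormal frame $n_1,n_2,n_3$ of the complement, real for real $t$, with $\ell_P=\langle n_1-in_2\rangle$ on the sheet $y>0$. As the other three lines, we take the eigenlines of
\[
J=(\nu-\nu_*^\epsilon)\,n_1\wedge n_2+\epsilon\,n_2\wedge n_3,
\]
whose eigenvalues are $0,\pm ir$. On the complement, $[\varphi]=(\varphi/r)J$. Thus all our local decompositions satisfy (a).

On $B_k\cap\Omega$, we have two decompositions which are close. Let $\pi$ and $\pi'$ be corresponding projections for the outer and the inner one, and put $S=\sum\pi'\pi$. Then $g_k=S(S^\top S)^{-1/2}$ is holomorphic, orthogonal and close to $1$, and it carries the outer decomposition to the inner. By the inverse function theorem, after shrinking the overlaps slightly, there is a unique factorisation $g_k=h_k^{-1}h$ into orthogonal maps near $1$, with $h_k$ holomorphic on $B_k$, $h$ holomorphic on $\Omega$ and $h(\infty)=1$. Applying $h$ and the $h_k$ to the local decompositions, we get a global one for $X'$. It satisfies (a), and the reality condition holds by uniqueness. Its bracket is $[\varphi]'=h[\varphi]h^{-1}$ over $\Omega$.

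Let $M_j'(t)$ act as $e^{i\Phi'_j(P)}$ on $\ell'_P$ and as $1$ on $\ell'_0$. Locally over $\C$, $\Phi_j'$ is odd and holomorphic modulo $2\pi\Z$. So $M_j'$ is entire, by (a), and $M_j'(0)=1$.

We now construct the surface. Fix a large circle in the $t$-plane and put
\[
G=\Pi\exp(x_1[\Phi_1']+x_2[\Phi_2'])\,h^{-1}.
\]
On the circle, $G$ is close to $F$, for $x$ in a compact neighbourhood of a fundamental domain of the tube. Birkhoff factorisation of $GF^{-1}$ therefore gives a unique decomposition $G=HF'$, in which $H$ is holomorphic outside the circle and at $\infty$, while $F'$ is holomorphic inside, with $F'(x,0)=1$. Both factors are holomorphic in $x$ and real for real $x,t$, and they are close to $1$ and $F$ respectively. Also $F'=H^{-1}G$ is entire in $t$, and $F'(0,t)=1$. Translation of $x$ by the $j$-th generator of $\Z^2$ multiplies $G$ on the right by $M_j'$. By uniqueness, it does the same to $F'$ and fixes $H$. So both factors extend over the tube, and
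\[
F'=(H^{-1}\Pi h^{-1})\exp(x_1[\Phi_1']'+x_2[\Phi_2']')
\]
has the form required in (b).

The form $\D F'\,F'^{-1}$ is periodic, entire in $t$ and zero at $t=0$. By (a), applied to $\Phi_j'/t$, it has at most a simple pole at $\infty$. It therefore equals $-t\eta'$, where
\[
\eta'=-\Ad(H^{-1}\Pi)\sum_j[\Phi_j'/t]\,\D x_j\Big|_{t=\infty},\qquad\text{while}\qquad
\eta=-\Ad(\Pi)\sum_j[\Phi_j/t]\,\D x_j\Big|_{t=\infty}.
\]
Since the slopes are distinct, $\Phi_j'$ is, near $\nu=0,\infty$, a constant combination of $\Phi_1,\Phi_2$ plus an odd holomorphic function. By (a), the latter does not contribute to $[\Phi'_j/t](\infty)$. Hence $\eta'$ takes values in $\Lambda'\wedge\Lambda'^\perp$, where $\Lambda'=H(\cdot,\infty)^{-1}\Lambda$. This is close to $\Lambda$ and so is an immersion. Finally, $\eta'$ is closed because $\D+t\eta'$ is flat for all $t$.
\end{proof}

\subsection{Lawson's torus}
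To start the process, we need one example.

\begin{lemma}\label{lem:lawson}
A finite cover of $\tau_{3,1}$ realises a spectral datum of genus $1$.
\end{lemma}

\begin{proof}
The minimal torus $\tau_{3,1}\subset S^3\subset\C^2$ of \cite{Law} is given by $f=(e^{3ix_1}\cos\phi,e^{ix_1}\sin\phi)$. Choose $\phi=\phi(x_2)$ with $\phi(0)=0$ and $\phi'=|f_{x_1}|$, so that $x_1,x_2$ are conformal asymptotic coordinates. Let $v_0,\dots,v_4$ be the standard basis of $\R^{4,1}$, with $v_0$ time-like. Then
\[
\psi=(v_0+f)/\phi',\qquad\eta=\eta_1\D x_1+\eta_2\D x_2=-\psi\wedge(\psi_{x_2}\D x_1+\psi_{x_1}\D x_2).
\]
We have $\psi_{x_1}=A\psi$ for $A=3v_1\wedge v_2+v_3\wedge v_4$, and so $\xi=A+t\eta_1$ is $\nabla^t$-parallel. Moreover $\eta_1^3=\eta_1A\eta_1=0$ and $\eta_1^2A+A\eta_1^2=\eta_2$, whence
\begin{equation}\label{eq:cube}
\xi^3/t=t\eta_2+O(1).
\end{equation}
At $x=0$, $\eta_1=-\frac13(v_0+v_1)\wedge v_3$, and the eigenvalues of $\xi$ are $0$ and the $i\chi$ with
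\[
t^2=(\chi^2-1)(\chi^2-9).
\]
This smooth curve is the $X$ belonging to $a=(\nu+2)(\nu+8)$ and $s_1=-s_2=4$, with $y=\sqrt2\,\nu\chi$. Its finite branch values are $\pm3,\pm4i$. We decompose $\C^5$ into the eigenlines of $\xi_0=\xi|_{x=0}$. Over the functions of $t$, the odd holomorphic functions are generated by $\chi,\chi^3$ on $\C$ and by $\chi/t,\chi^3/t^2$ near $\infty$. Together with \eqref{eq:cube}, this gives (a).

By \eqref{eq:cube} again, $\Pi_0=F\exp(x_1\xi_0+x_2\xi_0^3/t)$ solves a linear system whose coefficients are holomorphic at $t=\infty$, and so is holomorphic there itself. The holonomy along a period commutes with $\xi_0$. Its eigenvalue $E$ on $\ell_P$ is thus holomorphic and non-zero for finite $t$, with $E\circ\sigma=1/E$ and with $E=1$ over $t=0$. Near $\nu=0,\infty$, it is the exponential of a combination of $\chi$ and $\chi^3/t$, times a holomorphic function whose value at that point must be $\pm1$. Take periods along the two axes and double them. Then $E=e^{i\Phi_j}$, with $\D\Phi_j$ of the required form and satisfying (1). It is real because the holonomy is real for real $t$. By (a), the resulting $\Pi$ differs from $\Pi_0$ by a factor holomorphic at $\infty$. So (b) holds, once the coordinates are rescaled to make the lattice $\Z^2$.

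It remains to check (2). On the $x_1$-axis, $F=e^{x_1A}e^{-x_1\xi_0}$, so that $\Phi_1=-4\pi\chi$, and $b_1$ vanishes only at $\nu=\pm4$. The principal parts of $\Phi_2$ are proportional to those of $\chi^3/t$. Since $\chi^2/t$ has opposite limits at $\nu=0,\infty$, the slopes are distinct, and
\[
\D\Phi_2=c_0\,\D\chi+(c_1\chi^2+c_2)\,\D\chi/t
\]
with real $c_i$ and $c_1\neq0$. On the cycle over $1\leq\chi\leq3$, $t$ is imaginary. The period there is thus both real and imaginary, and so zero. Hence $c_1\chi^2+c_2$ has a root in $(1,3)$ and none at $\pm1,\pm3$. Thus $\D\Phi_2$ does not vanish over $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $\eta_0$ be the form of Lemma~\ref{lem:lawson}, and choose $\rho>0$ so that it extends holomorphically to a neighbourhood of the tube $|\im x|\leq\rho$. Consider the forms which have this extension property, realise some spectral datum and lie in a small open ball about $\eta_0$ for the supremum norm on the tube. Their closure $\mathcal{X}$ is a complete metric space. Since $\Lambda$ is recovered continuously from $\eta$ as the image of $\eta_1^2$, every point of $\mathcal{X}$ is a real analytic isothermic torus.

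For each $d$, the tori in $\mathcal{X}$ with a polynomial conserved quantity of degree at most $d$ form a closed set: normalise the polynomials at $x=0$ and pass to a limit. By Lemmas \ref{lem:open}, \ref{lem:type} and~\ref{lem:deform}, this set has empty interior, because repeated small deformations make the genus as large as we please. The tori on which $\D u$ or $\D v$ has a given rational period ratio also form a closed set. This has empty interior by Lemmas \ref{lem:whitham}, \ref{lem:type} and~\ref{lem:deform}. By Baire's theorem, a dense set of tori in $\mathcal{X}$ avoids all these countably many sets. Both foliations of such a torus are irrational, and it is not special, nor, by Proposition~\ref{prop:finite}, of finite type.
\end{proof}

\end{document}
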